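\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amssymb, mathrsfs, mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand\ddd{\,\mathrm{d}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\N{\mathfrak{N}}
\newcommand\afr{\mathfrak{a}}
\newcommand\bfr{\mathfrak{b}}
\newcommand\cfr{\mathfrak{c}}
\newcommand\dfr{\mathfrak{d}}
\newcommand\gfr{\mathfrak{g}}
\newcommand\OK{\mathcal{O}_K}
\newcommand\Bc{\mathcal{B}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Kc{\mathcal{K}}
\newcommand\Xs{\mathscr{X}}
\newcommand\As{\mathscr{A}}
\newcommand\eps{\varepsilon}
\newcommand\br[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
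\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Power saving and oscillation for integral points]
{Integral points over number fields:\\ power saving and oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We count integral points of bounded log anticanonical height on a quartic del Pezzo surface of type $A_3+A_1$ over an arbitrary number field, with a power saving in the error term. Besides the usual polynomial in $\log B$, the main term contains an oscillating series over Hecke characters. This series cannot be removed: a polynomial main term admits a power saving if and only if the field is $\QQ$ or imaginary quadratic. Over totally real cubic fields, the line of convergence of the height zeta function is a natural boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

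Conjectures of Wilsch \cite{Wil24} and Santens \cite{San23} describe the leading term of the number $N(B)$ of integral points of height at most $B$ on a log Fano variety. For rational points, one usually hopes for more than a leading term, namely for a formula
\begin{equation}\label{eq:hope}
N(B)=B\widetilde P(\log B)+O(B^{1-\delta'})
\end{equation}
with a polynomial $\widetilde P$ and some $\delta'>0$; see \cite{BB07} for a singular quartic del Pezzo surface. The case of vector groups \cite{CLT12} suggests asking for the same for integral points.

This article settles that question, over every number field, for the quartic del Pezzo surface of type $A_3+A_1$ with the line through both singularities as its boundary. Here the leading term is due to Derenthal and Wilsch \cite{DW24} over $\QQ$. Over arbitrary number fields, it is due to Bernert, Derenthal, Ortmann and Wilsch \cite{BDOW26}, building on Ortmann's thesis. Their error terms save a factor $\log B/\log\log B$. We save a power of $B$, and we find that \eqref{eq:hope} is false as soon as the field has infinitely many units.

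Let us indicate where the new terms come from. The open surface is the affine quadric $x(1-x)=yz$. Integral points on such quadrics, ordered by a norm, were counted by Oh and Shah \cite{OS14} and, with a power saving, by Kelmer and Kontorovich \cite{KK18}; see \cite{Zha26} for number fields. The log anticanonical height behaves quite differently, since it is a product over the places and does not involve $y$. Even the points for which $z$ generates a fixed ideal are $\gg B$ in number. Counting them means counting units in a simplex of size $\log B$, and the fluctuations of this count survive in $N(B)$.

\subsection{The counting result}

Let $K$ be a number field of degree $d$ and unit rank $q$; further notation is collected in Section~\ref{sec:notation}. The equations
\begin{equation}\label{eq:surface}
x_0x_3-x_2x_4=x_0x_1+x_1x_3+x_2^2=0
\end{equation}
define a model in $\mathbb P^4_{\OK}$ of our surface. Let $\mathcal U$ be the complement of the line $x_0=x_2=x_3=0$ in this model. The three lines of the surface make up the locus $x_2=0$, so we put
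\[
H(\mathbf x)=\prod_{\text{all }v}\max\{|x_0|_v,|x_2|_v,|x_3|_v\},\qquad
N(B)=|\{\mathbf x\in\mathcal U(\OK):x_2\ne0,\ H(\mathbf x)\le B\}|.
\]
By \cite[Theorem~1.1]{BDOW26}, we have $N(B)=cB(\log B)^{2q+2}+O(B(\log B)^{2q+1}\log\log B)$, where
\begin{equation}\label{eq:c}
c=\frac{4^{r_1}(4\pi^2)^{r_2}\rho_K}{q!\,(q+2)!\,|\Delta_K|\,\zeta_K(2)}.
\end{equation}

Let $\Xs$ be the group of unitary characters $\chi$ of the group of fractional ideals such that
\[
\chi(z\OK)=\prod_{v\mid\infty}|z|_v^{-it_v}\qquad(z\in K^\times)
\]
for a real vector $t=t(\chi)$ with $\sum_vt_v=0$. These are unramified Hecke characters. Write
\[
D(s,\chi)=\sum_\afr\frac{2^{\omega(\afr)}\chi(\afr)}{\N\afr^s}=\frac{L(s,\chi)^2}{L(2s,\chi^2)},\qquad
g_v(u)=\begin{cases}
\dfrac{2^{1+u}}{1+u},&v\text{ real},\\[2ex]
\dfrac{4^u\sqrt\pi\,\Gamma(u+\frac12)}{\Gamma(u+2)},&v\text{ complex}.
\end{cases}
\]
With $\kappa=2^{r_2}|\mu_K|/(h_KR_K|\Delta_K|^{1/2})$, define
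\begin{align}
F_\chi(w,u)&=\kappa D(1+w,\chi)(1+w+u)^q\prod_{v\mid\infty}\frac{g_v(u-it_v)}{(w+it_v)(u-it_v)},\label{eq:F}\\
\Psi_\chi(\ell)&=\sum_{w_0,u_0\in i\RR}\ \Res_{w=w_0}\Res_{u=u_0}F_\chi(w,u)e^{(w+u)\ell},\qquad
\Psi=\sum_{\substack{\chi\in\Xs\\ t(\chi)\ne0}}\Psi_\chi.\label{eq:Psi}
\end{align}
Each $\Psi_\chi$ is an exponential polynomial with frequencies $t_{v'}-t_v$. The series $\Psi$ converges absolutely and locally uniformly on $\RR$ (Section~\ref{sec:main-term}), and it is empty if $q=0$.

\begin{theorem}\label{thm:main}
For every number field $K$, there is a polynomial $P$ of degree $2q+2$ with leading coefficient $c$ such that
\[
N(B)=BP(\log B)+B\Psi(\log B)+O(B^{1-\delta+\eps}),\qquad \delta=\frac1{4d+2}.
\]
\end{theorem}

\subsection{The expected formula}

Our second result compares this with \eqref{eq:hope}.

\begin{theorem}\label{thm:polynomial}
A formula of the shape \eqref{eq:hope} holds if and only if $q=0$. More precisely, let $q\ge1$, and put $E(B)=N(B)-B\widetilde P(\log B)$ for a polynomial $\widetilde P$.
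\begin{enumerate}
\item For a suitable $\widetilde P$, we have $E(B)\ll B$ if $q=1$, and $E(B)\ll B(\log B)^{2q-2-\eta}$ with some $\eta=\eta(K)>0$ if $q\ge2$.
\item For every $\widetilde P$, we have
\[
E(B)=\begin{cases}
\Omega(B(\log B)^{-6q-3})&\text{for every $K$,}\\
\Omega(B)&\text{if $q\le2$,}\\
\Omega(B(\log B)^{q-1})&\text{if $K$ contains a field of unit rank one.}
\end{cases}
\]
\item If $q=1$, then $\Psi$ is continuous, nonconstant and $R_K$-periodic, and the best possible bound for $E(B)$ is $O(B)$. If $K$ is the Galois closure of a complex cubic field, the best possible bound is $O(B\log B)$.
\end{enumerate}
\end{theorem}

For $q\le1$, it follows that the height zeta function $Z(s)=s\int_1^\infty N(B)B^{-s-1}\ddd B$ is meromorphic for $\Re s>1-\delta$. Already for $q=2$, this can fail completely.

\begin{theorem}\label{thm:boundary}
If $K$ is a totally real cubic field, then $Z(s)$ has no meromorphic continuation to a neighborhood of any point of the line $\Re s=1$.
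\end{theorem}

We do not claim that $\delta$ is optimal. Nor do we determine the exact power of $\log B$ in $E(B)$ for general $q\ge2$. The obstacle is the occurrence of small denominators built from logarithms of units; see Remark~\ref{rem:diophantine}.

\subsection{Overview of the proof}

In Section~\ref{sec:parameterization}, we place the integral points on modular hyperbolas. This needs neither ideal class representatives nor a fundamental domain for the units. Section~\ref{sec:main-term} deals with the convergence and the size of $\Psi$. In Section~\ref{sec:countingI}, we replace the sum over $x$ by an integral, at the cost of a polynomial term and a power-saving error. The tools are the symmetry of divisors and Kloosterman sums, as in the additive divisor problem \cite{Est31,HB79}; for $K=\QQ$, our exponent $5/6$ is that of \cite{HB79}. In Section~\ref{sec:countingII}, we sum over $z$ by Fourier expansion along the units, a device of Hecke \cite{Hec22}, and obtain Theorem~\ref{thm:main}. Section~\ref{sec:oscillation} contains the lower bounds and the proof of Theorem~\ref{thm:boundary}.

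\subsection{Notation and conventions}\label{sec:notation}

The symbols $\OK,h_K,R_K,\Delta_K,\mu_K,r_1,r_2$ have their usual meaning, $\dfr$ is the different, and $\rho_K=2^{r_1}(2\pi)^{r_2}R_Kh_K/(|\mu_K||\Delta_K|^{1/2})$ is the residue of $\zeta_K$ at $1$. The number of prime ideals dividing an ideal or an element is denoted by $\omega$.

From now on, $v,v',j$ are archimedean places, $d_v=[K_v:\RR]$, and $|\cdot|_v=|\cdot|^{d_v}$. We give $K_\infty=\prod_vK_v\cong\RR^d$ the Lebesgue measure, so that $\OK$ has covolume $V_K=2^{-r_2}|\Delta_K|^{1/2}$. We write $\N$ for the norm of ideals, and $\N y=\prod_v|y|_v$ for $y\in K_\infty$. A vector $a=(a_v)$ of positive reals is viewed as an element of $K_\infty$ and defines the box $\Bc(a)=\{y:|y_v|\le a_v\text{ for all }v\}$. A set is \emph{tame} if it is semialgebraic and the number and degrees of its defining polynomials are bounded in terms of $K$.

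Let $\Lambda=\{(\log|\alpha|_v)_v:\alpha\in\OK^\times\}$ and $\Lambda^*=\{t:\sum_vt_v=0,\ t\cdot\Lambda\subset2\pi\ZZ\}$. The map $\chi\mapsto t(\chi)$ sends $\Xs$ onto the lattice $\Lambda^*$, with fibers of size $h_K$.

We put $\br y=1+|y|$ for numbers and vectors, and assume $B\ge3$. The number $\eps>0$ is arbitrarily small and may change between occurrences. Implied constants may depend on $K$ and $\eps$. The relation $f=\Omega(g)$ is the negation of $f=o(g)$.

\section{Passage to modular hyperbolas}\label{sec:parameterization}

For $x,z\in K_\infty$, let
\[
m_v(x)=\max\{|x|_v,|1-x|_v\}\ge2^{-d_v},\qquad H(x,z)=\prod_v\max\{m_v(x),|z|_v\}.
\]

\begin{lemma}\label{lem:points}
We have $N(B)=|\{(x,z)\in\OK^2:z\ne0,\ z\mid x(1-x),\ H(x,z)\le B\}|$.
\end{lemma}

\begin{proof}
Take a point of $\mathcal U(\OK)$, with coordinates that are primitive at a prime $\mathfrak p$. If $\mathfrak p\mid x_0+x_3$, then \eqref{eq:surface} shows that $\mathfrak p$ divides $x_2$ and $x_0x_3$, hence all of $x_0,x_2,x_3$. This is excluded. So $x_0+x_3$ generates the same fractional ideal as the five coordinates. After scaling it to $1$, the point is $(x:-z^2:z:1-x:x(1-x)/z)$ with integral coordinates. Conversely, such a point lies in $\mathcal U(\OK)$ and has height $H(x,z)$.
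\end{proof}

For a pair as in Lemma~\ref{lem:points}, the ideals $(x,z)$ and $\cfr=(1-x,z)$ are coprime with product $z\OK$. Hence $(x/z,z)$ lies on
\[
\Kc_\cfr=\{(\xi,z)\in\cfr^{-1}\times\cfr:\xi z\equiv1\bmod\cfr\}.
\]
Conversely, let $(\xi,z)\in\Kc_\cfr$ with $z\ne0$, and put $x=\xi z$. Then $z\mid x(1-x)$. Moreover $(1-x,z)=\cfr$, because $y=y(1-x)+(y\xi)z$ for $y\in\cfr$.

Multiplication is a perfect pairing between the free $\OK/\cfr$-modules $\cfr^{-1}/\OK$ and $\cfr/\cfr^2$ of rank one. Therefore $\Kc_\cfr$ is a union of cosets $\mathsf X\times\mathsf Z$ of $\OK\times\cfr^2$, where $\mathsf X$ and $\mathsf Z$ each run once through the generators of the respective module.

For a coset $\mathsf Y$ of a fractional ideal $\bfr$, let $\lambda^1_{\mathsf Y}$ be the counting measure on $\mathsf Y$. Let $\lambda^0_{\mathsf Y}$ be the Lebesgue measure on $K_\infty$ divided by $V_K\N\bfr$. For $m,n\in\{0,1\}$, put
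\[
\nu_\cfr^{mn}=\sum_{\mathsf X\times\mathsf Z\subset\Kc_\cfr}\lambda^m_{\mathsf X}\otimes\lambda^n_{\mathsf Z},\qquad
\nu_\cfr^*=\nu_\cfr^{11}-\nu_\cfr^{10}-\nu_\cfr^{01}+\nu_\cfr^{00}.
\]
Let $W(y)$ be $0$, $1$ or $2$ according as $y<1$, $y=1$ or $y>1$, and let
\[
G_\cfr(\xi,z)=W(\N z/\N\cfr^2)\,\mathbf 1_{H(\xi z,z)\le B}.
\]
This function vanishes unless $\N\cfr\le B^{1/2}$. On its support, we have $|z|_v,|\xi z|_v\ll B$ and $\N z\ge1$, whence
\begin{equation}\label{eq:support}
B^{-q}\ll|z|_v\ll B,\qquad|\xi|_v\ll B^{q+1}.
\end{equation}

\begin{prop}\label{prop:decomposition}
We have $N(B)=M(B)+R(B)+\sum_\cfr\nu^*_\cfr(G_\cfr)$, where
\begin{align*}
M(B)&=\frac1{V_K}\sum_{0\ne z\in\OK}\frac{2^{\omega(z)}}{\N z}\vol\{x\in K_\infty:H(x,z)\le B\},\\
R(B)&=\sum_\cfr(\nu_\cfr^{10}-\nu_\cfr^{00})(G_\cfr).
\end{align*}
\end{prop}

\begin{proof}
The involution $x\mapsto1-x$ preserves the height and exchanges $\cfr$ with $z\cfr^{-1}$. As $W(y)+W(1/y)=2$, we get $N(B)=\sum_\cfr\nu^{11}_\cfr(G_\cfr)$. An element $z\ne0$ generates $\cfr/\cfr^2$ precisely when $z\cfr^{-1}$ is integral and coprime to $\cfr$. There are $2^{\omega(z)}$ such $\cfr$. The same symmetry and the substitution $x=\xi z$ now give $\sum_\cfr\nu^{01}_\cfr(G_\cfr)=M(B)$.
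\end{proof}

\section{The oscillating main term}\label{sec:main-term}

\subsection{Convergence}

We use three elementary or standard estimates. First, $g_v(u)$ is holomorphic and $\ll\br u^{-1}$ for $-\frac14\le\Re u\le1$. Second, the convexity bound for Hecke $L$-functions \cite[Chapter~5]{IK04} gives
\begin{equation}\label{eq:convexity}
D(1+w,\chi)\ll\prod_v\br{\Im w+t_v}^{d_v\max\{0,-\Re w\}+\eps}\qquad(\Re w\ge-\tfrac14),
\end{equation}
provided that $\chi\ne1$ or $|w|\gg1$. Third, splitting the integral at $|a|=|\tau|/2$ shows that
\begin{equation}\label{eq:integral}
\int_\RR\Bigl(1+\frac{\br\tau}{\br a}\Bigr)\frac{\br a^\beta}{\br{\tau-a}^2}\ddd a\ll_\beta\br\tau^\beta\qquad(0\le\beta<1).
\end{equation}

For the rest of this section, let $q\ge1$ and $t=t(\chi)\ne0$. Put
\[
k_{vv'}(t)=\frac{\br{t_{v'}-t_v}^q}{\prod_j\br{t_j-t_v}\br{t_j-t_{v'}}^2},\quad
k(t)=\sum_{v,v'}k_{vv'}(t),\quad
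e_v(r)=\prod_{j\ne v}\frac{\br{t_j-t_v}}{r+|t_j-t_v|}.
\]
Let $\Gamma(r)$ be the boundary of the union of the discs of radius $r$ about the points $it_v$. Let $\Gamma_v(r)$ be its part on the circle about $it_v$. For $r\le\frac14$, we have
\begin{equation}\label{eq:contour}
\Psi_\chi(\ell)=\frac1{(2\pi i)^2}\oint_{w\in-\Gamma(r)}\oint_{u\in\Gamma(r)}F_\chi(w,u)e^{(w+u)\ell}\ddd u\ddd w,
\end{equation}
with both contours positively oriented. (Borda \cite{Bor18} uses similar integrals for the Fourier transform of a simplex.)

\begin{lemma}\label{lem:majorant}
The series $\sum_{t\in\Lambda^*}\br t^\beta k(t)$ converges for $0\le\beta<1$. For every $\eps$, there is $r_0>0$ such that, uniformly for $0<r\le r_0$,
\[
\int_{-\Gamma_v(r)}\int_{\Gamma_{v'}(r)}|F_\chi(w,u)|\,|\mathrm du|\,|\mathrm dw|\ll\br t^\eps k_{vv'}(t)e_v(r)e_{v'}(r).
\]
\end{lemma}

\begin{proof}
Bounded translations change $\br t^\beta k_{vv'}(t)$ by bounded factors. So we may replace the sum by the integral over the $q$ variables $a_j=t_j-t_v$, $j\ne v$. The case $v=v'$ is clear, as $k_{vv}=\prod_j\br{a_j}^{-3}$. If $v\ne v'$ and $\tau=a_{v'}$, then
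\[
k_{vv'}(t)=\br\tau^{-2}\prod_{j\ne v,v'}\frac{\br\tau}{\br{a_j}\br{\tau-a_j}^2}.
\]
Since $\br t^\beta\ll\sum_j\br{a_j}^\beta$, the integral is $\ll\int\br\tau^{\beta-2}\ddd\tau$ by \eqref{eq:integral}.

On $\Gamma_{v'}(r)$, which has length $O(r)$, we have $|u-it_j|\gg r+|t_j-t_{v'}|$ for all $j$. The same applies to $w$, and $|1+w+u|\ll\br{t_{v'}-t_v}$. The second claim now follows from \eqref{eq:convexity}.
\end{proof}

Take $r=r_0/\br\ell$. Since $|t|\gg1$, at least one factor of each $e_v(r)$ is bounded. Hence
\begin{equation}\label{eq:Psi-bound}
\Psi_\chi(\ell)\ll\br t^\eps\sum_{v,v'}k_{vv'}(t)e_v(r)e_{v'}(r)\ll\br t^\eps k(t)\br\ell^{2q-2}.
\end{equation}
This proves the convergence of $\Psi$. The derivative $\Psi_\chi'$ obeys the same bound with an extra factor $\br t$. Using $\min\{1,|h|\br t\}\le(|h|\br t)^{1-2\eps}$, we obtain
\begin{equation}\label{eq:holder}
\Psi(\ell)\ll\br\ell^{2q-2},\qquad\Psi(\ell+h)-\Psi(\ell)\ll|h|^{1-\eps}\br\ell^{2q-2}\quad(|h|\le1).
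\end{equation}

\subsection{Small denominators}

Write $\Psi_\chi(\ell)=\sum_\tau p_{\chi,\tau}(\ell)e^{i\tau\ell}$ with polynomials $p_{\chi,\tau}$. Suppose that the value $t_v$ occurs $n_v$ times among the coordinates of $t$. Then the pair of poles $(-it_v,it_{v'})$ contributes a polynomial of degree at most $n_v+n_{v'}-2$. In particular,
\begin{equation}\label{eq:degrees}
\deg p_{\chi,0}\le2q-2,\qquad\deg p_{\chi,\tau}\le q-1\quad(\tau\ne0).
\end{equation}
Call a subset of $\Lambda^*\setminus\{0\}$ \emph{separated} if the nonzero differences $t_{v'}-t_v$ of its elements are bounded away from $0$. On such a set, we can use disjoint circles of a fixed radius in \eqref{eq:contour}. Expanding $e^{(w+u-i\tau)\ell}$ in powers of $\ell$, we find that
\begin{equation}\label{eq:separated}
\text{on a separated set, all coefficients of all $p_{\chi,\tau}$ are $\ll\br t^\eps k(t)$.}
\end{equation}
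So a separated set contributes a polynomial plus $O(\br\ell^{q-1})$ to $\Psi(\ell)$.

\begin{prop}\label{prop:upper}
If $q=1$, then $\Psi$ is an absolutely convergent Fourier series of period $R_K$. If $q\ge2$, then $\Psi(\ell)$ is a polynomial plus $O(\br\ell^{2q-2-\eta})$ for some $\eta>0$. For the Galois closure of a complex cubic field, it is a polynomial plus $O(\br\ell)$.
\end{prop}

\begin{proof}
If $q=1$, all differences $t_{v'}-t_v$ lie in $(2\pi/R_K)\ZZ$, and \eqref{eq:degrees} and \eqref{eq:separated} apply.

Let $K\subset\mathbb C$ be the Galois closure of a complex cubic field, so that $q=2$. For $\alpha\in\OK^\times$, every $|\alpha|_v$ is a positive unit of $K\cap\RR$, a field of unit rank one. Hence $\Lambda$ lies in a real multiple of $\ZZ^3$. The same is then true of $\Lambda^*$, so $\Lambda^*\setminus\{0\}$ is separated.

For general $q\ge2$, the vectors $t\ne0$ with $q$ equal coordinates form a separated set. For the others, we use linear forms in logarithms; compare the count of units in \cite{EL93}. By Baker's theorem \cite{BW93}, a nonzero linear form with integer coefficients of size at most $X\ge2$ in the logarithms of fixed positive algebraic numbers is at least $X^{-O(1)}$ in absolute value.

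Fix places $v_0\ne v$, and let $\varrho=\max_{j\ne v_0}|t_j-t_v|>0$. Let $\alpha_1,\dots,\alpha_q$ be fundamental units, and put $l_n=\log|\alpha_n|_{v_0}$. Since $t\in\Lambda^*$, there are integers $b_n\ll\br t$ with
\[
2\pi b_n=\sum_j(t_j-t_v)\log|\alpha_n|_j=(t_{v_0}-t_v)l_n+O(\varrho).
\]
Thus $b_ml_n-b_nl_m\ll\varrho$. Suppose that all these forms vanish. Then $(b_n)$ is proportional to $(l_n)\ne0$, so changing only the coordinate $t_{v_0}$ makes $t$ orthogonal to $\Lambda$, hence constant. This contradicts $\varrho>0$. Therefore $\varrho\gg\br t^{-\gamma}$ for some $\gamma=\gamma(K)\ge1$.

Among the $q$ numbers $|t_j-t_v|$ with $j\ne v$, the largest is thus $\gg1$ and the second largest is $\gg\br t^{-\gamma}$. For $r=r_0/\br\ell$, we get
\[
e_v(r)\ll\br\ell^{q-2}\min\{\br\ell,\br t^\gamma\}\le\br\ell^{q-1-1/(4\gamma)}\br t^{1/4}.
\]
By \eqref{eq:Psi-bound} and Lemma~\ref{lem:majorant}, we can take $\eta=1/(2\gamma)$.
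\end{proof}

\section{Counting I: Reduction to a volume sum}\label{sec:countingI}

We now show that $N(B)-M(B)$ has a polynomial main term with a power saving. Throughout this section, $C=\N\cfr$.

\subsection{Lattice points}

\begin{lemma}\label{lem:lattice}
Let $\mathsf Y$ be a coset of a fractional ideal $\bfr$, and let $E$ be a tame subset of a translate of $\Bc(a)$. Then
\[
(\lambda^1_{\mathsf Y}-\lambda^0_{\mathsf Y})(E)\ll1+(\N a/\N\bfr)^{1-1/d}.
\]
Moreover, $\Bc(a)$ contains $O(\N a/\N\bfr)$ nonzero elements of $\bfr$.
\end{lemma}

\begin{proof}
Multiply by $a^{-1}$, so that $E$ has bounded diameter. By the inequality of arithmetic and geometric means, the first minimum $\lambda$ of the lattice $a^{-1}\bfr$ is $\gg(\N\bfr/\N a)^{1/d}$. For tame sets of bounded diameter, \cite[Theorem~1.3]{BW14} bounds the lattice point discrepancy by $O(\sum_{n<d}\lambda^{-n})$. This gives the first claim. The second follows, since there are no such elements if $\N a<\N\bfr$.
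\end{proof}

\subsection{Kloosterman sums}

\begin{lemma}\label{lem:kloosterman}
Let $E\subset\Bc(a)\times\Bc(b)$ be tame, where $\N a\ge1$ and $\N b\ge C^2$. Put $Y=\N a\,\N b$. Then
\begin{align}
\nu^*_\cfr(E)&\ll C(Y/C^2)^{1-1/(2d)},\label{eq:small}\\
\nu^*_\cfr(E)&\ll\theta Y/C+\theta^{1/2-d}Y^{1/2}C^{-1/2+\eps}\qquad\text{for }C^{-1/d}\le\theta\le1.\label{eq:large}
\end{align}
\end{lemma}

\begin{proof}
The measure $\nu_\cfr^*$ is a sum of at most $C$ products $(\lambda^1_{\mathsf X}-\lambda^0_{\mathsf X})\otimes(\lambda^1_{\mathsf Z}-\lambda^0_{\mathsf Z})$. Apply Lemma~\ref{lem:lattice} in one variable and estimate trivially in the other. With $Y_1=\N a$ and $Y_2=\N b/C^2$, each product contributes $\ll Y_1Y_2\max\{Y_1,Y_2\}^{-1/d}$. This proves \eqref{eq:small}.

For \eqref{eq:large}, we use the coordinates $(\xi/a,z/b)$, in which $E$ lies in a fixed ball in $\RR^{2d}$.

\emph{Smoothing.} Let $E^+$ be the set of points at distance at most $\theta$ from $E$. Let $E^-$ be the set of points at distance more than $\theta$ from its complement. Both are tame by the Tarski--Seidenberg theorem. Convolving their indicator functions with a standard nonnegative mollifier of radius $\theta$ gives smooth functions $f^-\le\mathbf 1_E\le f^+$. They agree outside the $2\theta$-neighborhood of $\partial E$.

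The set $\partial E$ lies in a real algebraic hypersurface of bounded degree. Within a fixed ball, the $O(\theta)$-neighborhood of such a hypersurface has volume $O(\theta)$ by \cite{Won93}. So $O(\theta^{1-2d})$ balls of radius $\theta$ cover the support of $f^+-f^-$. By Lemma~\ref{lem:lattice}, each ball has $(\nu_\cfr^{10}+\nu_\cfr^{01})$-measure
\[
\ll(1+\theta^dC\,\N a)\frac{\theta^d\N b}{C^2}+\theta^d\N a\Bigl(1+\frac{\theta^d\N b}C\Bigr)\ll\frac{\theta^{2d}Y}C,
\]
where we used $\theta^dC\ge1$. As $\nu^{11}_\cfr+\nu^{00}_\cfr$ is a positive measure, it follows that
\[
\nu^*_\cfr(f^-)-O(\theta Y/C)\le\nu^*_\cfr(E)\le\nu^*_\cfr(f^+)+O(\theta Y/C).
\]

\emph{Poisson summation.} Define Fourier transforms by means of the trace pairing. The terms with a zero frequency cancel in $\nu_\cfr^*$, so
\[
\nu^*_\cfr(f^\pm)=\frac Y{V_K^2C^2}\sum_{0\ne h_1\in\dfr^{-1}}\ \sum_{0\ne h_2\in\cfr^{-2}\dfr^{-1}}S(h_1,h_2)\widehat{f^\pm}(ah_1,bh_2).
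\]
Here $S(h_1,h_2)$ is the sum of $e^{2\pi i\Tr(h_1\xi+h_2z)}$ over $\Kc_\cfr$ modulo $\OK\times\cfr^2$. After choosing one point of $\Kc_\cfr$, it takes the form $\sum_{y\in(\OK/\cfr)^\times}\psi_1(y)\psi_2(y^{-1})$ with additive characters $\psi_1,\psi_2$. The Weil bound for such Kloosterman sums (\cite{Wei48}; see \cite{BM95} for composite moduli in number fields) reads
\[
S(h_1,h_2)\ll C^{1/2+\eps}\N\gfr^{1/2},\qquad\gfr=h_1\dfr+h_2\cfr^2\dfr+\cfr.
\]

The points $\gamma=(ah_1,bh_2)$ lie in a lattice with first minimum $\gg1$. Hence $\sum_\gamma|\widehat f(\gamma)|^2\ll\|f\|_2^2$ for every $f$ supported in a fixed ball. To see this, write $\widehat f$ as its convolution with a fixed Schwartz function and apply the Cauchy--Schwarz inequality.

Write the trace pairing as $\sum_n\gamma_ny_n$ in real coordinates, and let $\|\gamma\|=\max_n|\gamma_n|$. For $T\gg1$, let $f$ be the difference of $\mathbf 1_{E^\pm}$ and its translate by $1/(4T)$ along the $n$th axis. Every line meets $E^\pm$ in $O(1)$ intervals, so $\|f\|_2^2\ll1/T$. Also $|\widehat f(\gamma)|\ge|\widehat{\mathbf 1}_{E^\pm}(\gamma)|$ if $T\le|\gamma_n|<2T$. Taking the mollifier into account, we obtain
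\[
\sum_{T\le\|\gamma\|<2T}|\widehat{f^\pm}(\gamma)|^2\ll T^{-1}(1+\theta T)^{-2d}.
\]
For a given $\gfr\mid\cfr$, we have $h_1\in\gfr\dfr^{-1}$ and $h_2\in\gfr\cfr^{-2}\dfr^{-1}$. By Lemma~\ref{lem:lattice}, there are $\ll T^{2d}C^2/(Y\N\gfr^2)$ such pairs with $h_1h_2\ne0$ and $\|\gamma\|<2T$. Applying Cauchy--Schwarz and summing over dyadic $T\gg1$, we conclude that
\[
\nu^*_\cfr(f^\pm)\ll Y^{1/2}C^{-1/2+\eps}\sum_{\gfr\mid\cfr}\N\gfr^{-1/2}\sum_T\frac{T^{d-1/2}}{(1+\theta T)^d}\ll\theta^{1/2-d}Y^{1/2}C^{-1/2+\eps}.\qedhere
\]
\end{proof}

We partition the $\xi$-space into cells $\Cc(a)$ with $a_v\in\{1,2,4,\dots\}$. They are defined by $|\xi_v|\le1$ if $a_v=1$, and by $a_v/2<|\xi_v|\le a_v$ otherwise.

\begin{prop}\label{prop:error}
We have $\sum_\cfr\nu^*_\cfr(G_\cfr)\ll B^{1-\delta+\eps}$.
\end{prop}

\begin{proof}
Split further according to $b_v/2<|z_v|\le b_v$ with $b_v\in2^\ZZ$. By \eqref{eq:support}, $G_\cfr$ becomes a sum of $O(B^\eps)$ indicator functions of sets as in Lemma~\ref{lem:kloosterman}. Each has $Y\ll B$, since $H(\xi z,z)\gg\N(az)$ for $\xi\in\Cc(a)$.

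By \eqref{eq:small}, the ideals with $C\le B^{1/4}$ contribute $O(B^{1-1/(4d)+\eps})$. For $B^{1/4}<C\le B^{1/2}$, we may take $\theta=B^{-\delta}$ in \eqref{eq:large}. These ideals contribute $\ll B^{1-\delta+\eps}+B^{3/4+(d-1/2)\delta+\eps}$, and the two exponents are equal.
\end{proof}

\subsection{A secondary polynomial}

\begin{prop}\label{prop:R}
There is a polynomial $Q$ of degree at most $q$ such that $R(B)=BQ(\log B)+O(B^{1-1/(2d)+\eps})$.
\end{prop}

\begin{proof}
For an ideal $\cfr$ and a cell $\Cc(a)$, put $X=C\,\N a$ and
\[
R_{\cfr,a}(B)=2(\nu^{10}_\cfr-\nu^{00}_\cfr)\{(\xi,z):\xi\in\Cc(a),\ H(\xi z,z)\le B\}.
\]
Note that $\sum_{\cfr,a}C^{-1}X^{-\eps}$ converges. By M\"obius inversion,
\[
\nu^{10}_\cfr-\nu^{00}_\cfr=\sum_{\bfr\mid\cfr}\mu(\cfr\bfr^{-1})(\lambda^1_{\bfr^{-1}}-\lambda^0_{\bfr^{-1}})\otimes\frac{\mathrm dz}{V_KC^2}.
\]
For fixed $z$, Lemma~\ref{lem:lattice} bounds the contribution of the variable $\xi$ by $X^{1-1/d+\eps}$. The relevant $z$ satisfy $|az|_v\ll B$ and $\N(az)\ll B$, so they fill a volume $\ll B^{1+\eps}/\N a$. Thus
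\begin{equation}\label{eq:R1}
R_{\cfr,a}(B)\ll B^{1+\eps}C^{-1}X^{-1/d+\eps}.
\end{equation}
The weight $W$ differs from $2$ only where $\N z\le C^2$, and there $\N(az)\le X^2$. For this range, the same argument gives \eqref{eq:R1} with $B^\eps\min\{B,X^2\}$ in place of $B^{1+\eps}$. Therefore
\[
R(B)=\sum_{\cfr,a}R_{\cfr,a}(B)+O(B^{1-1/(2d)+\eps}).
\]

Next, we integrate over $z$ first. Comparison with two balls shows that, uniformly in $\xi$,
\[
\max\{1,|\xi|_v\}\vol\{z\in K_v:\max\{m_v(\xi z),|z|_v\}\le T\}=g_v(0)T+O(T^{1-1/d_v}),
\]
and this volume vanishes for $T<1/4$. We combine the places by Dirichlet's hyperbola method. Suppose that two positive measures, supported away from $0$, have distribution functions $TP_n(\log T)+O(T^{1-1/k_n+\eps})$ for $n=1,2$. Splitting at $T^{k_1/(k_1+k_2)}$ gives a formula of the same kind for their multiplicative convolution, with $k_1+k_2$ in place of $k_n$ and a polynomial of degree at most $\deg P_1+\deg P_2+1$.

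Hence, for $\xi\in\Cc(a)$, the volume of $\{z:H(\xi z,z)\le B\}$ is
\[
\bigl(BQ_\xi(\log B)+O(B^{1-1/d+\eps})\bigr)/\N a,
\]
where $Q_\xi$ has degree at most $q$ and bounded coefficients. The measure in $\xi$ has total variation $O(X)$ on $\Cc(a)$, so
\begin{equation}\label{eq:R2}
R_{\cfr,a}(B)=BQ_{\cfr,a}(\log B)+O(C^{-1}B^{1-1/d+\eps}),\qquad\deg Q_{\cfr,a}\le q.
\end{equation}
Comparing \eqref{eq:R1} and \eqref{eq:R2} for $3X\le B\le9X$ shows that the coefficients of $Q_{\cfr,a}$ are $\ll C^{-1}X^{-1/d+\eps}$. So $Q=\sum_{\cfr,a}Q_{\cfr,a}$ converges. Moreover, the error in \eqref{eq:R2} is $\ll C^{-1}B^{1+\eps}\min\{B^{-1/d},X^{-1/d+\eps}\}$ for all $B$, and this sums to $O(B^{1-1/d+\eps})$.
\end{proof}

\section{Counting II: The main contribution}\label{sec:countingII}

\subsection{Archimedean integrals}

Let $\Phi_v(y)=\vol\{x\in K_v:m_v(x)\le y\}$. This continuous function vanishes for $y\le2^{-d_v}$. Using the symmetry $x\mapsto1-x$, we find for larger $y$ that
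\begin{equation}\label{eq:Phi}
\Phi_v'(y)=2\quad(v\text{ real}),\qquad\Phi'_v(y)=2\arccos\frac1{2\sqrt y}\quad(v\text{ complex}).
\end{equation}
For $\Re u>0$, we have
\begin{equation}\label{eq:local}
\int_0^\infty\Phi_v(y)y^{-1-u}\frac{\mathrm dy}y=\frac1{1+u}\int_{K_v}m_v(x)^{-1-u}\ddd x=\frac{g_v(u)}u.
\end{equation}
Indeed, the integral over $K_v$ is $2^{1+u}/u$ for real $v$, and $u^{-1}\int_{-\pi/2}^{\pi/2}(2\cos\phi)^{2u}\ddd\phi$ for complex $v$. For use in Section~\ref{sec:oscillation}, we treat $M$ together with
\[
M_0(B)=\frac1{V_K}\sum_{\substack{z\in\OK\\0<\N z\le B}}\frac{2^{\omega(z)}}{\N z}\prod_v\Phi_v(|z|_v).
\]

\subsection{Summing over the units}

\begin{lemma}\label{lem:mellin}
For $1<\Re s<2$ and $0<\beta<\Re s-1$, we have
\[
\int_0^\infty M(B)B^{-s-1}\ddd B=\sum_{\chi\in\Xs}\frac1{2\pi i}\int_{(\beta)}F_\chi(w,s-1-w)\ddd w.
\]
The same holds for $M_0$ with
\[
F^0_\chi(w,u)=\frac{\kappa D(1+w,\chi)}{1+w+u}\prod_v\frac{g_v(u-it_v)}{u-it_v}
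\]
in place of $F_\chi$.
\end{lemma}

\begin{proof}
The left-hand side is $(sV_K)^{-1}\sum_z2^{\omega(z)}\N z^{-1}\prod_vf_v(|z|_v)$. Here $f_v(y)=\int_{K_v}\max\{m_v(x),y\}^{-s}\ddd x$ for $M$, and $f_v(y)=\Phi_v(y)y^{-s}$ for $M_0$. In both cases, $f_v$ is continuous and $\ll\br y^{1-\Re s}$. Put $u=s-1-w$. By \eqref{eq:local}, the Mellin transform $\widetilde f_v(w)=\int_0^\infty f_v(y)y^{w-1}\ddd y$ is
\[
\frac{s\,g_v(u)}{wu}\quad\text{for }M,\qquad\frac{g_v(u)}u\quad\text{for }M_0.
\]
It decays at least quadratically on $\Re w=\beta$. Poisson summation over $\Lambda$ and Mellin inversion in $\N z$ therefore give the absolutely convergent expansion
\[
\sum_{\alpha\in\OK^\times}\prod_vf_v(|\alpha z|_v)=\frac{|\mu_K|}{R_K}\sum_{t\in\Lambda^*}\frac1{2\pi i}\int_{(\beta)}\prod_v\widetilde f_v(w+it_v)|z|_v^{-w-it_v}\ddd w.
\]
It remains to sum over the principal ideals $z\OK$. They are detected by averaging over the $h_K$ characters with $t(\chi)=t$.
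\end{proof}

\begin{prop}\label{prop:M}
There is a polynomial $P_0$ of degree at most $q+1$ such that
\[
M(B)=B\sum_{\chi\in\Xs}\Psi_\chi(\log B)+O(B^{1-\delta+\eps}),\qquad M_0(B)=BP_0(\log B)+O(B^{1-\delta+\eps}).
\]
\end{prop}

\begin{proof}
Let $\theta=B^{-\delta}$. Let $\psi\ge0$ be smooth, of integral $1$, and supported in $[0,1]$ or in $[-1,0]$. Put $\widetilde\psi(s)=\int\psi(y)e^{sy}\ddd y$. Writing $s=1+w+u$, Lemma~\ref{lem:mellin} gives
\begin{equation}\label{eq:smoothed}
\int M(Be^{\theta y})\psi(y)\ddd y=\sum_\chi\frac1{(2\pi i)^2}\int_{(\eps)}\int_{(\eps)}F_\chi(w,u)B^s\widetilde\psi(\theta s)\ddd u\ddd w.
\end{equation}
Suppose that $\Re w,\Re u\in\{\eps,-\frac14\}$, and put $\tau=\Im s$ and $a_v=\Im w+t_v$. By \eqref{eq:convexity},
\[
|F_\chi|+|F^0_\chi|\ll\frac1{\br\tau}\prod_v\Bigl(1+\frac{\br\tau}{\br{a_v}}\Bigr)\frac{\br{a_v}^{d_v/4+\eps}}{\br{\tau-a_v}^2}.
\]
Fix $\tau$. The sum over $\chi$ and the integral over $\Im w$ of this majorant are together bounded by a multiple of its integral over $(a_v)\in\RR^{q+1}$. By \eqref{eq:integral}, that integral is $\ll\br\tau^{d/4-1+\eps}$. Also, $\widetilde\psi(\theta s)$ decays faster than any power of $\br{\theta\tau}$.

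In each of the variables $w$ and $u$, the sum of the residues on $i\RR$ is $\frac1{2\pi i}(\int_{(\eps)}-\int_{(-1/4)})$. So \eqref{eq:smoothed} differs from the sum of all iterated residues by three terms, in each of which $\Re s\le\frac34+\eps$. These terms are
\[
\ll B^{3/4+\eps}\theta^{-d/4}\le B^{13/16+\eps}\le B^{1-\delta+\eps}.
\]
The sum of the residues is
\[
\int Be^{\theta y}\sum_\chi\Psi_\chi(\log B+\theta y)\psi(y)\ddd y=B\sum_\chi\Psi_\chi(\log B)+O(\theta B^{1+\eps}).
\]
Here we used \eqref{eq:holder} and the fact that the $h_K$ functions $\Psi_\chi$ with $t(\chi)=0$ are polynomials. Since $M$ is nondecreasing, the two choices of $\psi$ bound $M(B)$ from above and below.

The proof for $M_0$ is the same. In the strip considered, $F_\chi^0$ has a pole in $w$ only for $\chi=1$. In that case, it has a double pole at $w=0$ and a pole of order $q+1$ at $u=0$.
\end{proof}

\subsection{Completion of the proof}

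\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:decomposition}, \ref{prop:error}, \ref{prop:R} and~\ref{prop:M} give the formula with $P=Q+\sum_{t(\chi)=0}\Psi_\chi$. The nontrivial characters in this sum contribute polynomials of degree at most $2q$. At $w=u=0$, we have
\[
F_1(w,u)\sim\frac{\kappa\rho_K^2\,2^{r_1}\pi^{r_2}}{\zeta_K(2)\,w^{q+3}u^{q+1}}.
\]
As $\kappa\rho_K=2^{r_1}(4\pi)^{r_2}/|\Delta_K|$, the leading term of $\Psi_1(\ell)$ is $c\ell^{2q+2}$, with $c$ as in \eqref{eq:c}.
\end{proof}

\section{Lower bounds for the oscillation}\label{sec:oscillation}

Let $q\ge1$. Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} give all the upper bounds in Theorem~\ref{thm:polynomial}. The rest of that theorem follows from the three propositions below. Different characters may share a frequency, so the task is to exclude cancellation.

\subsection{All number fields}

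The idea is that a convex function cannot smooth out the corner of another one.

\begin{prop}\label{prop:convex}
For every polynomial $\widetilde P$, we have $E(B)=\Omega(B(\log B)^{-6q-3})$. In particular, $\Psi$ is not a polynomial.
\end{prop}

\begin{proof}
Fix $z$, and push the Lebesgue measure on $K_v$ forward along $x\mapsto\max\{m_v(x),|z|_v\}$. The result is an atom of mass $\Phi_v(|z|_v)$ at $|z|_v$, plus a measure with distribution function $\max\{0,\Phi_v(y)-\Phi_v(|z|_v)\}$. This function is convex by \eqref{eq:Phi}.

The volume in the definition of $M(B)$ is the distribution function of the multiplicative convolution of these $q+1$ measures. Expand the convolution into $2^{q+1}$ terms. The products of atoms make up $M_0(B)$. Every other term is a positive superposition of dilates of a convex function. Hence $f=M-M_0$ is a sum of convex functions of $B$.

Fix a place $v_0$. By Dirichlet's unit theorem, there are units $z$ with $|z|_{v_0}$ arbitrarily small and $|z|_v\ge1$ for all $v\ne v_0$. For such a unit, one of the convex summands of $f$ is
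\[
V_K^{-1}\Phi_{v_0}(B|z|_{v_0})\prod_{v\ne v_0}\Phi_v(|z|_v).
\]
It vanishes up to $B_0=2^{-d_{v_0}}/|z|_{v_0}$. The product over $v\ne v_0$ is $\gg B_0$, and \eqref{eq:Phi} gives $\Phi_{v_0}(2^{-d_{v_0}}(1+h))\gg h^{3/2}$ for $0<h\le\frac12$. The other summands have nonnegative second differences, so
\[
f(B_0(1+h))-2f(B_0)+f(B_0(1-h))\gg B_0h^{3/2}.
\]

Suppose that the claim fails. By Propositions~\ref{prop:decomposition}, \ref{prop:error}, \ref{prop:R} and~\ref{prop:M}, we then have $f(B)=BP_1(\log B)+o(B(\log B)^{-6q-3})$ with $\deg P_1\le2q+2$. The second difference is then
\[
O(B_0h^2(\log B_0)^{2q+1})+o(B_0(\log B_0)^{-6q-3}).
\]
Take $h$ to be a sufficiently small constant multiple of $(\log B_0)^{-4q-2}$. As $B_0\to\infty$, we reach a contradiction.
\end{proof}

\begin{prop}\label{prop:rank-two}
If $q\le2$, then $E(B)=\Omega(B)$ for every polynomial $\widetilde P$.
\end{prop}

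\begin{proof}
Otherwise, $\Psi(\ell)$ is a polynomial plus $o(1)$ as $\ell\to+\infty$. Let $\phi$ be a Schwartz function whose Fourier transform has compact support in $\RR\setminus\{0\}$. Convolution with $\phi$ annihilates polynomials, and $\Psi$ has polynomial growth. So $(\Psi*\phi)(\ell)\to0$ as $\ell\to+\infty$.

Only those $t$ contribute to $\Psi*\phi$ for which some difference $t_{v'}-t_v$ lies in that support. They form a separated set. Indeed, they are finite in number if $q=1$; if $q=2$, the third coordinate is far from $t_v$ and $t_{v'}$ for all but finitely many of them. By \eqref{eq:degrees} and \eqref{eq:separated}, we have $\Psi*\phi=\ell f_1+f_0$, where $f_0,f_1$ are absolutely convergent trigonometric series. An almost periodic function that tends to zero vanishes, so $f_1=f_0=0$.

The Fourier transform of the tempered distribution $\Psi$ is thus supported at $0$. Hence $\Psi$ is a polynomial, contrary to Proposition~\ref{prop:convex}.
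\end{proof}

\subsection{Isolating a frequency}

Let $\mathcal Lf(p)=\int_0^\infty f(\ell)e^{-p\ell}\ddd\ell$. By \eqref{eq:Psi-bound}, we have $\mathcal L\Psi=\sum_{t(\chi)\ne0}\mathcal L\Psi_\chi$ for $\Re p>0$.

\begin{lemma}\label{lem:laplace}
Fix a real $\tau\ne0$. For all but finitely many $\chi$, and uniformly for small $\sigma>0$, we have $\mathcal L\Psi_\chi(\sigma+i\tau)\ll_\tau\sigma^{1-q}\br t^\eps k(t)$.
\end{lemma}

\begin{proof}
Fix $r\le r_0$ with $4(q+1)r\le|\tau|/4$. Split \eqref{eq:contour} according to pairs of connected components of the two unions of discs. Each part is an exponential polynomial. For large $\Re p$, its Laplace transform is the corresponding integral of $F_\chi(w,u)/(p-w-u)$.

Suppose first that the pair contains centers $(-it_v,it_{v'})$ with $|t_{v'}-t_v-\tau|>|\tau|/2$. Then $w+u$ stays in the disc of radius $|\tau|/4$ about $i(t_{v'}-t_v)$. The integral representation persists for $p$ outside this disc. At $p=\sigma+i\tau$, it gives $O_\tau(\br t^\eps k(t))$ by Lemma~\ref{lem:majorant}.

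Otherwise, all centers of the pair satisfy $|\tau|/2\le|t_{v'}-t_v|\le3|\tau|/2$. We shrink the radius to $\sigma/4$, so that $\Re(p-w-u)\ge\sigma/2$. Each of the $q-1$ places $j\ne v,v'$ has $\max\{|t_j-t_v|,|t_j-t_{v'}|\}\ge|\tau|/4$. If $|t|$ is large, both distances exceed $1$ for at least one such $j$. Hence $e_v(\sigma/4)e_{v'}(\sigma/4)\ll_\tau\sigma^{2-q}$, and Lemma~\ref{lem:majorant} applies again.
\end{proof}

\begin{prop}\label{prop:subfield}
If $K$ contains a field of unit rank one, then $E(B)=\Omega(B(\log B)^{q-1})$ for every polynomial $\widetilde P$.
\end{prop}

\begin{proof}
For $\tau\ne0$, let $\Theta(\tau)$ be the sum over $\chi$ of the coefficients of $\ell^{q-1}$ in $p_{\chi,\tau}$. By Lemma~\ref{lem:laplace}, we have $\sigma^q\mathcal L\Psi(\sigma+i\tau)\to(q-1)!\,\Theta(\tau)$ as $\sigma\to0$. If the claim fails, then $\Psi$ is a polynomial plus $o(\ell^{q-1})$, so $\Theta(\tau)=0$ for all $\tau\ne0$. Assume this.

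A character contributes to $\Theta(\tau)$ only if $t$ takes a value $t_A$ on a nonempty proper set $A$ of archimedean places, and the value $t_A+\tau$ elsewhere. Such characters exist if and only if $\prod_{v\notin A}|\alpha|_v^{i\tau}=1$ for all units $\alpha$. Let $\As(\tau)$ be the collection of these sets $A$. It is nonempty for some $\tau>0$: take for $A$ the places above one archimedean place of the given subfield, and use the relative norm.

Choose $\tau_1>0$ such that $\As=\As(\tau_1)$ has maximal cardinality. Then $\As(m\tau_1)=\As$ for all integers $m\ne0$. For $A\in\As$ and $\tau\in\tau_1\ZZ$, the sum of $D(s-it_A,\chi)$ over the $h_K$ characters just described is
\[
D_A(s,\tau)=h_K\sum_{0\ne z\OK\subset\OK}\frac{2^{\omega(z)}}{\N z^s}\prod_{v\notin A}|z|_v^{-i\tau}\qquad(\Re s>1).
\]
Computing the leading terms of the residues, we get, for $0\ne\tau\in\tau_1\ZZ$,
\[
\Theta(\tau)=\kappa\frac{(1+i\tau)^q}{(i\tau)^{q+1}}\sum_{A\in\As}\frac{\prod_{v\in A}g_v(i\tau)\prod_{v\notin A}g_v(0)}{(|A|-1)!\,(q-|A|)!}D_A(1,\tau).
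\]
By Stirling's formula, $g_v(i\tau)$ is a positive constant times $2^{id_v\tau}(i\tau)^{-(d_v+1)/2}(1+O(1/|\tau|))$. Let $d_A=\sum_{v\in A}d_v$, and let $\As_0\subset\As$ consist of the sets minimizing $d_A+|A|$. Since $\Theta$ vanishes, \eqref{eq:convexity} shows that, for certain constants $\gamma_A>0$, the function
\[
\Sigma(s,m)=\sum_{A\in\As_0}\gamma_A2^{id_Am\tau_1}D_A(s,m\tau_1)
\]
satisfies $\Sigma(1,m)\ll|m|^{-1/2+\eps}$ for $m\ne0$. For $m\ne0$ and $1\le s\le2$, its derivative in $s$ is $\ll|m|^\eps$, by \eqref{eq:convexity} and Cauchy's estimate. Also, $\Sigma(1+\sigma,0)\ll\sigma^{-2}$ for $0<\sigma\le1$.

On the other hand, $\Sigma(1+\sigma,m)$ is an absolutely convergent sum of exponentials $e^{im\vartheta}$ with positive coefficients. The term $z=1$ has a coefficient independent of $\sigma$. The positivity of the Fej\'er kernel therefore gives, for positive integers $X$,
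\[
X\ll\sum_{|m|<X}|\Sigma(1+\sigma,m)|\ll\sigma^{-2}+X^{1/2+\eps}+\sigma X^{1+\eps}.
\]
This is false for $\sigma=X^{-1/3}$ and large $X$.
\end{proof}

This completes the proof of Theorem~\ref{thm:polynomial}.

\subsection{Totally real cubic fields}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Number the places $1,2,3$, and write $g=g_v$. Duality in the plane shows that a vector $t$ of sum zero lies in $\Lambda^*$ if and only if
\[
(t_3-t_2,\ t_1-t_3,\ t_2-t_1)\in(2\pi/R_K)\Lambda.
\]
A unit with $|\alpha|_v=1$ is $\pm1$. So every $t\ne0$ has distinct coordinates, the $p_{\chi,\tau}$ are constants, and $t\mapsto t_2-t_1$ is injective with dense image. For $\tau\ne0$, Lemma~\ref{lem:laplace} and dominated convergence give
\[
\lim_{\sigma\to0}\sigma\mathcal L\Psi(\sigma+i\tau)=\sum_\chi p_{\chi,\tau}=:\Theta_0(\tau).
\]
By Theorem~\ref{thm:main}, $Z(s)$ is unbounded near $1+i\tau$ whenever $\Theta_0(\tau)\ne0$. It suffices to show that these $\tau$ are dense. Suppose instead that $\Theta_0$ vanishes on a compact interval $I\subset\RR\setminus\{0\}$ of positive length.

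Let $t\in\Lambda^*$ with $\tau=t_2-t_1\in I$, and put $a=t_3-t_1$ and $b=t_3-t_2=a-\tau$. The pair of places $\{1,2\}$ produces the frequency $\tau$ from $t$ and from $-t$. By \eqref{eq:F}, its contribution to $\Theta_0(\tau)$ is
\[
-\frac{\kappa(1+i\tau)^2g(0)g(i\tau)}{\tau^2ab}\bigl(g(-ib)D_1(t)+g(ia)D_2(t)\bigr),
\]
where
\[
D_1(t)=\sum_{t(\chi)=t}D(1-it_1,\chi),\qquad D_2(t)=\sum_{t(\chi)=-t}D(1+it_2,\chi).
\]
If $K$ is not Galois, the images of any two real embeddings meet in $\QQ$, so the other pairs of places do not produce $\tau$. If $K$ is Galois, all three pairs contribute equally. In both cases, the last factor above vanishes. For $X\le a\le2X$, this means that
\begin{equation}\label{eq:relation}
D_1(t)=2^{i(a+b)}D_2(t)+O_I(X^{-1+\eps}).
\end{equation}

We show that the two sides have different averages. Insert the weight $e^{-\N\afr/X^4}$ into the Dirichlet series by its Mellin integral, and shift the contour to real part $-\frac14$. By \eqref{eq:convexity}, each side of \eqref{eq:relation} equals
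\[
h_K\sum_{0\ne z\OK\subset\OK}\frac{2^{\omega(z)}}{\N z}e^{-\N z/X^4}e^{-i\tau y(z)-iay'(z)}+o(1),
\]
where
\[
(y,y')=\begin{cases}(\log|z|_2,\ \log|z|_3)&\text{on the left,}\\(\log(2|z|_1|z|_3),\ -\log(4|z|_3))&\text{on the right.}\end{cases}
\]
Take smooth functions $\phi$ and $\psi$ of integral $1$, supported in $I$ and $[1,2]$, and put $\widehat\phi(y)=\int\phi(\tau)e^{-i\tau y}\ddd\tau$. Multiply by $X^{-1}\phi(\tau)\psi(a/X)$ and sum over the $O(X)$ relevant $t$. Poisson summation over $\Lambda^*$ turns the sum over ideals into a sum over elements. Up to $o(1)$ and a common nonzero constant factor, each side becomes
\begin{equation}\label{eq:average}
\sum_{0\ne z\in\OK}\frac{2^{\omega(z)}}{\N z}e^{-\N z/X^4}\widehat\phi(y(z))\widehat\psi(Xy'(z)).
\end{equation}

Consider the $z$ with $m\le\log\N z<m+1$, with $n\le y(z)<n+1$, and with $y'(z)$ in a given interval of length $h\le1$. They lie in $O(1)$ translated boxes of volume $\ll he^m$, so there are $O(1+he^m)$ of them by Lemma~\ref{lem:lattice}. By rapid decay, the terms with $\N z>X^5$ or $|y'(z)|>X^{-1/2}$ therefore contribute $o(1)$.

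The remaining terms with given $m,n$ contribute $O(e^{-m/20}\br n^{-2})$, uniformly in $X$, because $X^{-1/2}\le e^{-m/10}$. For fixed $m,n$ and large $X$, only those with $y'(z)=0$ remain. By dominated convergence, the limit of \eqref{eq:average} comes from the terms with $y'(z)=0$. On the left, these are $z=\pm1$, and the limit is $2$. On the right, there are none, since $\pm\frac14\notin\OK$. This contradicts \eqref{eq:relation}.
\end{proof}

\begin{remark}\label{rem:diophantine}
Let $K$ be totally real cubic, with fundamental units $\alpha_1,\alpha_2$. The three numbers $\log|\alpha_1|_v/\log|\alpha_2|_v$ are expected to have irrationality exponent $2$. Suppose only that these exponents are less than $5/2$. For fixed $v\ne v'$, the values $t_{v'}-t_v$ with $|t|\ll X$ are then $\gg X^{-\beta}$ apart for some $\beta<3/2$. By \eqref{eq:Psi-bound}, the vectors with $|t|\asymp X$ and two coordinates at distance less than $1$ contribute $\ll X^{2\beta-3+\eps}+X^{\beta-2+\eps}$ to $\Psi$. Under this unproved hypothesis, $\Psi$ is thus bounded, and Proposition~\ref{prop:rank-two} is sharp for $K$.
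\end{remark}

\end{document}
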